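# On the braids acting on a sequence from the free left distributive algebra

Claude

*Autonomous unpublished manuscript*

Let $\mathcal A$ be the free left distributive algebra on one generator $x$. Laver ([10], [12]) proved that $\mathcal A$ is isomorphic to the algebra $\mathcal A_j$ generated by any nontrivial elementary embedding $j:V_\lambda\to V_\lambda$, and that iterated left division $<_L$ orders it linearly. The order type is $\omega\cdot(1+\eta)$, so $<_L$ is far from well founded.

The braid group $B_n$ acts partially on $\mathcal A^n$ by
$$\langle\ldots,a_i,a_{i+1},\ldots\rangle^{\sigma_i}=\langle\ldots,a_ia_{i+1},a_i,\ldots\rangle .$$
For $\vec a\in\mathcal A^n$ let $D(\vec a)$ be the set of $\beta\in B_n$ for which $\vec a^{\,\beta}$ exists. On $D(\vec a)$, Dehornoy's ordering of braids [3] agrees with the lexicographic ordering of the sequences $\vec a^{\,\beta}$. The positive braids always belong to $D(\vec a)$, and Laver [13] showed that they are well ordered. He conjectured that all of $D(\vec a)$ is well ordered. See [14], and also [5, Question 3.25], where the question is asked for sequences of arbitrary braids.

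The well ordering theorems of Laver, Burckel [1] and Fromentin [7] concern monoids generated by finitely many conjugates of the $\sigma_i$'s. But members of $D(\vec a)$ can contain unbounded negative twisting. Let $I_0=I_1=x$ and $I_{k+2}=I_{k+1}I_k$. Then $\sigma_1^{k+2}\sigma_3^k\sigma_2^{-k-1}$ sends $\langle x,x,x,x\rangle$ to $\langle I_{k+3},x,x,I_k\rangle$. Counting the crossings of pairs of strands shows that finitely many translates of $B_4^+$ cannot cover these braids.

We prove the following, for all $n$ and all $\vec a\in\mathcal A^n$.

*$D(\vec a)$ has a least element. For each $r$, the members of $D(\vec a)$ which can be written with at most $r$ negative syllables $\sigma_i^{-k}$ are well ordered.*

The exponents $k$ and the positive letters are unrestricted. Thus $r=0$ is Laver's theorem, and these sets exhaust $D(\vec a)$. The syllables may be replaced by arbitrary braids on three consecutive strands, and by braids on $m$ consecutive strands whenever the conjecture holds for $m$. We have not been able to remove the bound $r$, and the full conjecture for $n\ge4$ is not settled here.

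The method is to interpret Laver's division algorithm [11] as surgery on simple loops. It also shows that the monoid $\mathcal P\supseteq\mathcal A$ of [10] has least common multiples. No large cardinals are used.

Theorem 1 recalls what is needed about $\mathcal P$, and Lemma 2–Theorem 5 set up the loops. Theorem 6–Lemma 9 analyze an arbitrary descending sequence. Theorem 10–Corollary 12 are the well ordering results.

Let $\mathcal P$ be the free algebra on $x$ for the laws
$$a\circ(b\circ c)=(a\circ b)\circ c,\quad (a\circ b)c=a(bc),\quad a(b\circ c)=ab\circ ac,\quad a\circ b=ab\circ a .$$
Products associate to the left, and $\ast$ stands for either operation. Each $p\in\mathcal P$ has a factorization $a_1\circ\cdots\circ a_n$ with $a_i\in\mathcal A$. Any two factorizations are connected by uses of the last law ([10], [4]). So $n=c(p)$ depends only on $p$, and the factorizations of $p$ are the sequences $\vec a^{\,\beta}$ for $\beta\in D(\vec a)$.

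Call $u$ a *left factor* of $p$, written $u\preceq p$, if $p=u$ or $p=u\circ v$ for some $v$. A set is *bounded* if it has a $\preceq$-upper bound. Say that $u$ *divides* $w$ if $w=uv$ for some $v$.

Define $e$ on $\mathcal A$ by $e(x)=0$ and $e(ab)=e(b)+1$. For $p\in\mathcal P$ let $e(p)$ be the least $e(a)$ with $a\in\mathcal A$ and $a\preceq p$. We write $<$ for $<_L$, so $u<w$ means that $w=uv_1\cdots v_{r-1}\ast v_r$ for some $r\ge1$ and $v_i\in\mathcal P$.

**Theorem 1** (Laver [10], [11]; see [12, Theorem 5]).

(i) *$<$ linearly orders $\mathcal P$, with least element $x$. If $u<v$, then $pu<p\circ u<pv$.*

(ii) *$v<uv$.*

(iii) *If $u<w$, then $w=uv_1\cdots v_{r-1}\ast v_r$ where, letting $u_i=uv_1\cdots v_i$, we have $v_{i+2}\le u_i$ for $0\le i\le r-2$.*

In (iii) let $U_i=u_{i-1}\circ v_i=u_i\circ u_{i-1}$. Then
$$u=u_0<u_1<\cdots<u_r\le w\le U_r\le\cdots\le U_1,\tag{1}$$
and $w$ is $u_r$ or $U_r$. By (i), the intervals $[uv,\,u\circ v]$ for $v\in\mathcal P$ are pairwise disjoint. So there is exactly one $v$ with $uv\le w\le u\circ v$. Call it the *quotient of $w$ by $u$*. By (1), $v_{i+1}$ is the quotient of $w$ by $u_i$.

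Let $S$ be a closed half plane with an infinite row of holes, with a complete hyperbolic metric having geodesic boundary. Fix a base point $o$ on the bounding line. Then $F=\pi_1(S,o)$ is free on loops $t_1,t_2,\ldots$ around the holes. $B_\infty$ acts on $F$ on the left: $\sigma_i$ sends $t_i$ to $t_it_{i+1}t_i^{-1}$, sends $t_{i+1}$ to $t_i$, and fixes the other generators. Let $s$ denote the shift, both on $F$ and on $B_\infty$.

Identify each $g\in F-\{1\}$ with its geodesic loop at $o$, and each infinite reduced word in finitely many $t_i$'s with its geodesic *ray* from $o$. In the universal cover, identify $F$ with the set of lifts of $o$. Loops and rays are ordered by their initial directions, and convergence means convergence of directions.

This ordering is preserved by $B_\infty$, and $\sigma_i(g)\ge g$ for all $g$ ([17], [6]). It can be computed as follows. Terminate finite words by a symbol $\star$, and regard
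$$t_1>t_1^{-1}>t_2>t_2^{-1}>\cdots>\star$$
as a cyclic list. Two reduced words are compared at their first difference. After a letter $t$, the list is read starting just beyond $t^{-1}$.

Let $\alpha_x=1$ and $\alpha_{ab}=\alpha_a\,s(\alpha_b)\,\sigma_1\,s(\alpha_a)^{-1}$, as in [3]. For $p=a_1\circ\cdots\circ a_n$ put
$$\gamma=\alpha_{a_1}s(\alpha_{a_2})\cdots s^{n-1}(\alpha_{a_n}),\qquad \ell_p=\gamma(t_1\cdots t_n),\qquad f_p=\gamma s^n:F\to F .$$
Replacing $\vec a$ by $\vec a^{\,\beta}$ replaces $\gamma$ by $\gamma\beta$, so $\ell_p$ and $f_p$ depend only on $p$. This use of the Artin action goes back to Larue [9].

A *disc* is the region $K$ bounded by a simple geodesic loop $\ell_K$ at $o$, oriented like $t_1$. Write $\pi(K)\subseteq F$ for its fundamental group. Discs are locally convex, so a loop $g$ lies in $K$ iff $g\in\pi(K)$, and similarly for rays. Let $C_p$ be the disc bounded by $\ell_p$. Then $\pi(C_p)=\gamma\langle t_1,\ldots,t_n\rangle$, and $F$ is the free product of $\pi(C_p)$ and $f_p(F)$.

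The definitions give $f_{ab}(\ell_a)=\ell_a$ for $a,b\in\mathcal A$, and by induction $f_{pq}$ is the identity on $\pi(C_p)$. Hence
$$f_{p\circ q}=f_pf_q=f_{pq}f_p,\qquad \ell_{p\circ q}=\ell_pf_p(\ell_q),\qquad \ell_{pq}=\ell_pf_p(\ell_q)\ell_p^{-1}.\tag{2}$$

**Lemma 2.**

(i) *For $u\in\mathcal P$, the intervals $[\ell_uh\ell_u^{-1},\ \ell_uh]$, for $h\in f_u(F)-\{1\}$, are pairwise disjoint and lie above $\ell_u$.*

(ii) *$u<w$ iff $\ell_u<\ell_w$. If $\ell_w$ lies in the interval belonging to $h$, then $h=f_u(\ell_v)$, where $v$ is the quotient of $w$ by $u$.*

(iii) *$f_p(g)\le g$ for all $g\in F$.*

*Proof.* (i) Applying a braid, assume that $\ell_u=t_1\cdots t_c$ and that $h$ is a word in the letters of index $>c$. After $t_c$, those letters are greater than $\star$. After the last letter of $h$, the symbols $\star,t_1,t_1^{-1},\ldots,t_c,t_c^{-1}$ are consecutive, in decreasing order. So each word in the interval begins with $\ell_uh$ followed by one of these symbols. This determines $h$.

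(ii) By (i) and (2), $\ell_u<\ell_{uv}<\ell_{u\circ v}$. So $w\mapsto\ell_w$ is increasing. The second statement follows from the disjointness in (i).

(iii) By (2) we may take $p\in\mathcal A$. For $f_x=s$, compare first letters. Suppose (iii) holds for $f_b$. The map $\alpha_a^{-1}f_{ab}\alpha_a$ fixes $t_1$ and sends $s(h)$ to $s(f_b(h))$. Split a reduced word $g$ into powers of $t_1$ and blocks $s(h)$. If some block is moved, then $g$ and its image are compared at the first such block. Since $\star,t_1,t_1^{-1}$ are consecutive, the comparison is that of $h$ with $f_b(h)$. ∎

For a path $\eta$, write $\eta[P,Q]$ for its part from $P$ to $Q$. The two ends of a loop are regarded as different points of it. The surgery in the next lemma is of the kind used for the unicorn paths of [8].

**Lemma 3.** *Let $\zeta$ be a piecewise geodesic simple loop representing $\ell_u$, whose outside angles are at most $\pi$. Let $\eta$ be a geodesic loop or ray with $\ell_{uv}\le\eta\le\ell_{u\circ v}$. Then $\eta$ starts outside $\zeta$ and later meets $\zeta$. If $P$ is the first such meeting, then*
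$$\ell_{uv}\simeq\eta[o,P]\;\zeta[o,P]^{-1},\qquad \ell_{u\circ v}\simeq\eta[o,P]\;\zeta[P,o].$$

*Proof.* Let $R_u$ be the lift of the closed outside of $\zeta$ which adjoins the lift of $\zeta$ from $1$ to $\ell_u$. It is locally convex, hence convex. Its stabilizer is $\ell_uf_u(F)\ell_u^{-1}$, and the lifts of $\zeta$ bounding it run from $\ell_uh\ell_u^{-1}$ to $\ell_uh$, for $h\in f_u(F)$.

The side with $h=f_u(\ell_v)$ joins $\ell_{uv}$ to $\ell_{u\circ v}$, so the lift of $\eta$ from $1$ meets it. By convexity that lift runs in the interior of $R_u$ until then. Following the side to its two ends gives the two formulas. ∎

Say that $u$ *lies in* the disc $K$ if $\ell_u$ does, that is, if $C_u\subseteq K$. If moreover $C_u\ne K$, the rest of $K$ is a disc in the outside of $C_u$, which $f_u$ identifies with $S$. So there is a disc $K/u$, with fewer holes than $K$, such that
$$\pi(K)=\pi(C_u)* f_u(\pi(K/u)),\qquad \ell_K=\ell_uf_u(\ell_{K/u}).$$
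In particular, $u\circ v$ lies in $K$ iff $v$ lies in $K/u$.

**Lemma 4.**

(i) *If $u$ and $\eta$ lie in $K$ and $\ell_{uv}\le\eta\le\ell_{u\circ v}$, then $uv$ and $u\circ v$ lie in $K$.*

(ii) *$u$ lies in $C_p$ iff $u\preceq p$.*

(iii) *$u$ divides $w$ iff $\ell_w\in\ell_uf_u(F)\ell_u^{-1}$. The left factors of $uv$ are the $uv'$ with $v'\preceq v$.*

*Proof.* Part (i) is immediate from Lemma 3.

For (ii), suppose $u\ne p$ lies in $C_p$. Then $\ell_p=\ell_uh$ with $h\in f_u(F)-\{1\}$. By Lemma 2(ii), $\ell_p=\ell_{u\circ v}$ for some $v$, so $p=u\circ v$. The converse is clear.

The first statement of (iii) is proved in the same way. The second follows from it and (ii), since (2) gives $\pi(C_{uv})=\ell_uf_u(\pi(C_v))\ell_u^{-1}$. ∎

By (iii), $e(uv)=e(v)+c(u)$ for all $u,v\in\mathcal P$.

**Theorem 5.** *Any $u,w\in\mathcal P$ have a least $\preceq$-upper bound $u\vee w$. It lies in every disc in which $u$ and $w$ lie.*

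*Proof.* By Lemma 4(ii) it suffices to find an upper bound lying in every such disc $K$. Use induction on the least number of holes of such a $K$.

Assume $u<w$, and use the notation of (1). By Lemma 4(i), all the $u_i$ and $U_i$ lie in every $K$. We find upper bounds $m_i$ of $\{u,u_i\}$ lying in every $K$, starting with $m_0=u$.

If $m_i=u_i$, let $m_{i+1}=U_{i+1}$. Otherwise $m_i=u_i\circ h$, and $h$ and $v_{i+1}$ lie in every $K/u_i$. By the induction hypothesis we may let $m_{i+1}=u_i\circ(h\vee v_{i+1})$. In both cases $m_{i+1}$ is an upper bound of $u$, $U_{i+1}$ and $u_{i+1}$. So $m_r$ is as required. ∎

Consequently a nonempty set of elements lying in a disc $K$ has a least upper bound. It lies in $K$, and is already the least upper bound of a finite subset. Since $qu\vee qu'\preceq q(u\vee u')$, Lemma 4(iii) shows that if $q$ divides every member of the set, then $q$ divides the least upper bound.

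Let $w_0>w_1>\cdots$ be a descending sequence in $\mathcal P$. A *run* for it is an infinite sequence $q_0,v_1,v_2,\ldots$ with the following property. Letting $q_i=q_0v_1\cdots v_i$ and $U_i=q_{i-1}\circ v_i$, for each $i\ge1$ we have
$$q_i<w_k<U_i\quad\text{for all large }k.$$
Coinitial descending sequences have the same runs.

There is an obvious attempt to build a run. Start with $q_0=x$. Given $q_i$ below all the $w_k$, the quotients $z_k$ of $w_k$ by $q_i$ are nonincreasing. If they are eventually constant, let $v_{i+1}$ be the constant value. Otherwise say that the attempt *stops at* $q=q_i$. In that case, on a subsequence,
$$w_{k+1}\le q\circ z_{k+1}<qz_k\le w_k.\tag{3}$$

**Theorem 6.** *Every bounded descending sequence has a run.*

*Proof.* Suppose not. Choose a counterexample $\langle w_k\rangle$ and an upper bound $p$ of it, with $\langle c(p),e(p)\rangle$ lexicographically least. The attempt stops at some $q$, and we may assume (3).

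We claim that, on passing to a subsequence, there are $y_k$ with
$$z_{k+1}<y_k\le z_k\quad\text{and}\quad qy_k\preceq p .$$
Let $\zeta$ be the geodesic loop $\ell_q$. Let $P_k$ be the point where $\ell_{w_k}$ first meets it, as in Lemma 3. If $P_k$ is the initial point of $\zeta$, then $w_k=qz_k$. If this happens infinitely often, take $y_k=z_k$.

Assume then that it never happens. Each $P_k$ is in $C_p$, and $\zeta$ has only finitely many maximal subarcs (possibly points) in $C_p$. So we may assume that all the $P_k$ lie on one of them. Fix $k$, and let
$$\zeta'=\ell_{w_{k+1}}[o,P_{k+1}]\;\zeta[P_{k+1},o].$$
This simple loop represents $\ell_{q\circ z_{k+1}}$ and encloses $C_q$. Its outside angle at $P_{k+1}$ is less than $\pi$.

Let $v$ be the quotient of $z_k$ by $z_{k+1}$, and let $y_k=z_{k+1}v$. Then
$$(q\circ z_{k+1})v=qy_k\le qz_k\le w_k\le q\circ z_k\le(q\circ z_{k+1})\circ v .$$
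So Lemma 3 applies to $\zeta'$ and $\ell_{w_k}$. Their first meeting point $P$ comes no later on $\ell_{w_k}$ than $P_k$. Hence either $P$ is on $\ell_{w_{k+1}}[o,P_{k+1}]$, or $P=P_k$ is on $\zeta[P_{k+1},o]$. In both cases $\zeta'[o,P]\subseteq C_p$. Thus $qy_k$ lies in $C_p$, which proves the claim.

The least upper bound of the $qy_k$ has the form $qp'\preceq p$, and each $y_k\preceq p'$. Either $c(p')<c(p)$, or $p=qp'$ and $e(p')<e(p)$. So $\langle y_k\rangle$ has a run. Multiplying its terms on the left by $q$ gives a run for $\langle qy_k\rangle$. By (3) this sequence is coinitial with $\langle w_k\rangle$, a contradiction. ∎

**Lemma 7.** *Let $q_0,v_1,v_2,\ldots$ be a run for a descending sequence $\langle w_k\rangle$, which need not be bounded.*

(i) *$v_{i+2}\le q_i$ for all $i$. The $U_i$ are nonincreasing and coinitial with the $w_k$. In particular, $v_{i+2}<q_i$ for infinitely many $i$.*

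(ii) *If the $\ell_{w_k}$ converge to a ray $\xi$ lying in a disc $K$, then all but finitely many $q_i$ and $U_i$ lie in $K$.*

*Proof.* (i) We have $q_{i+1}v_{i+2}<U_{i+1}=q_{i+1}\circ q_i$. So $v_{i+2}\le q_i$ by Theorem 1(i), and $U_{i+2}\le U_{i+1}$.

Suppose some $w_k$ were below every $U_i$. Then $v_{i+1}$ would be its quotient by $q_i$, for every $i$. Theorem 1(iii) would then make $w_k$ equal to some $q_r$ or $U_r$, which is impossible.

(ii) Let $\nu_i$ be the number of crossings of $\ell_{q_i}$ with $\ell_K$, not counting $o$. We have $\ell_{q_{i+1}}<\xi<\ell_{U_{i+1}}$. Let $P$ be the point where $\xi$ first meets $\ell_{q_i}$.

The ray $\xi$ runs in the interior of $K$, and geodesics minimize crossings. So by Lemma 3, $\nu_{i+1}$ is at most the number of crossings on $\ell_{q_i}[o,P]$. Hence $\nu_{i+1}\le\nu_i$, and equality holds for some $i$.

For that $i$, the arc $\ell_{q_i}[P,o]$ has no crossings and so stays in $K$. By Lemma 3, $U_{i+1}$ lies in $K$, and hence so does its left factor $q_{i+1}$. Lemma 4(i) takes care of the later terms. ∎

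If $\langle w_k\rangle$ is a descending sequence of left factors of $p$, the $\ell_{w_k}$ form a strictly monotone sequence in the finitely generated group $\pi(C_p)$. So they converge to a ray in $C_p$, which we call the *limit* of the sequence.

**Corollary 8.** *Every $p\in\mathcal P$ has a $<$-least left factor. Every $D(\vec a)$ has a least element.*

*Proof.* Otherwise some descending sequence is coinitial in the left factors of $p$. By Theorem 6 and Lemma 7(ii) it has a run with $q_i\preceq p$ for large $i$. But $q_i$ is below the whole sequence.

The least left factor belongs to $\mathcal A$. Removing it and repeating gives the lexicographically least factorization of $p$. ∎

We use the standard structure theory of geodesic laminations [2]. A simple geodesic ray in a compact hyperbolic surface accumulates on a minimal lamination $\Lambda$, which it does not cross. If $\Lambda$ is not a closed geodesic, it fills a subsurface $Y$ with geodesic boundary. The components of $Y-\Lambda$ are ideal polygons, together with one crown for each boundary curve.

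**Lemma 9.** *The limit $\xi$ of a bounded descending sequence accumulates on a minimal lamination $\Lambda$ which is not a closed geodesic. Suppose the outer boundary of the subsurface $Y$ filled by $\Lambda$ encloses $m$ holes. Then there is a $p'$ with $c(p')\le m$ whose left factors are not well ordered.*

*Proof.* The ray $\xi$ is a limit of simple loops, so it is simple. Take a run for the sequence.

Suppose $\Lambda$ is a closed geodesic. Joining it to $o$ along $\xi$ gives a disc $K$ with $\xi=\ell_K^{\pm\infty}$. By Lemma 7, $K$ contains loops $\ell_{q_i}<\xi$ and infinitely many different loops $\ell_{U_i}>\xi$. But the only members of $\pi(K)$ outside the interval $(\ell_K^{-\infty},\ell_K^{\infty})$ are the powers of $\ell_K$, and of these only $\ell_K$ can have the form $\ell_u$. Since $\ell_K>\ell_K^\infty$, both signs are impossible.

So $\Lambda$ is not closed. Once $\xi$ has crossed the outer boundary of $Y$ it is in a crown, and it cannot return to that boundary. Joining the outer boundary to $o$ along $\xi$ therefore gives a disc with $m$ holes in which $\xi$ lies. Let $p'$ be the least upper bound of the $U_i$ lying in this disc. ∎

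**Remark.** The conjecture for sequences of length $n$ is equivalent to the statement that the left factors of each $p$ with $c(p)\le n$ are well ordered.

Namely, given a descending sequence of factorizations of $p$, let $i$ be the first place at which they are not eventually constant. On a subsequence, the compositions of the first $i$ entries descend.

Conversely, let $w'<w$ be left factors of $p$, and let $a\in\mathcal A$ be a left factor of the quotient of $w$ by $w'$. By Lemma 4, $w'a$ is the first entry of a factorization of $p$, and $w'<w'a\le w$. If $c(p)<n$, append $x$'s.

**Theorem 10.** *If $c(p)\le3$, the left factors of $p$ are well ordered.*

*Proof.* Take a counterexample with $\langle c(p),e(p)\rangle$ least. By Lemma 4(iii), nothing divides $p$. Let $\xi$ be the limit of a descending sequence of left factors of $p$. We show that $\xi'=\ell_p^{-1}\xi$ is also such a limit. This suffices: the rays $\ell_p^{-j}\xi$ decrease to $\ell_p^{-\infty}$, so iterating contradicts Corollary 8.

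Take a run, and discard its first terms so that all the $U_i$ are proper left factors of $p$. Then $c(p)=3$, each $q_i\in\mathcal A$, and $p=U_i\circ y_i$ with $y_i\in\mathcal A$. Cancelling $q_i$ from $U_i\circ y_i=U_{i+1}\circ y_{i+1}$ gives
$$q_{i-1}\circ y_i=v_{i+1}\circ y_{i+1}.$$
Call $i$ a *drop* if $v_{i+1}<q_{i-1}$. There are infinitely many drops, and $y_{i+1}=y_i$ when $i$ is not a drop.

At a drop the two factorizations differ by a negative power of $\sigma_1$. So there are $h\ge1$ and
$$b_0=q_{i-1},\quad b_1=y_i,\quad\ldots,\quad b_h=v_{i+1},\quad b_{h+1}=y_{i+1},\qquad b_j=b_{j+1}b_{j+2}.$$
Thus $y_i$ divides $q_{i-1}$, and $y_{i+1}\le\max(b_1,b_2)$ by Theorem 1(ii).

**Lemma 10.1.** *For some $J$, there are infinitely many drops $i$ with $\xi'<\ell_{y_i}<\ell_{q_J}$.*

*Proof.* By Lemma 2(iii), $\ell_{y_i}\ge f_{U_i}(\ell_{y_i})=\ell_{U_i}^{-1}\ell_p$. The full twist of $C_p$ acts on $\pi(C_p)$ as conjugation by $\ell_p$. It sends $\xi'$ to $\xi$, and sends $\ell_{U_i}^{-1}\ell_p$ to
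$$\ell_p\ell_{U_i}^{-1}=\ell_{U_iy_i}>\ell_{U_i}>\xi .$$
This gives the lower bound, for every $i$.

For the upper bound we may assume that $y_i\ge q_0$ at all large drops. At such a drop $y_i<q_{i-1}$, so $q_j\le y_i<q_{j+1}$ for some $j$. It suffices to show $b_2<q_{j+1}$, since then $y_{i+1}<q_{j+1}$ and the bound persists.

Write $q_{j+1}=y_iz_1\cdots z_r$ as in Theorem 1(iii). The last operation is not $\circ$, because $q_{j+1}\in\mathcal A$. Let $y=y_iz_1\cdots z_{r-1}$, so that $y\ge q_j$. If $b_2\ge q_{j+1}$, then $b_2>z_1$, and by (1)
$$q_{i-1}=y_ib_2>y_i\circ z_1\ge q_{j+1}\circ y\ge q_{j+1}\circ q_j=U_{j+1}.$$
This is impossible in a run. ∎

Let $\Lambda$ and $Y$ be as in Lemma 9. Since $C_p$ has three holes, $Y$ is a sphere with four boundary curves, and the outer one is freely homotopic to $\ell_p$. The area of $Y$ is $4\pi$, so each of its four crowns has just one spike.

The ray $\xi$ runs into the spike of the outer crown. Hence each $\ell_p^j\xi$ accumulates on $\Lambda$, and in the universal cover $\ell_p^{j-1}\xi$ and $\ell_p^j\xi$ are the ends of a leaf. Any geodesic from $o$ whose direction is strictly between them crosses that leaf. Transverse crossings persist under small perturbations, so we have:

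(4) If loops $g_i$ converge to a ray accumulating on $\Lambda$, and the loop $g_i'$ does not cross $g_i$, then each limit of directions of the $g'_i$ in $(\ell_p^{-\infty},\ell_p^\infty)$ is one of the $\ell_p^j\xi$.

The loops $\ell_{U_i}$ converge to $\xi$, and $\ell_{q_i}$ does not cross $\ell_{U_i}$. By (4), the increasing sequence $\ell_{q_i}$ converges to some $\ell_p^j\xi$. At a drop, $y_i$ divides $q_{i-1}$, so their loops do not cross. By (4) and Lemma 10.1, some subsequence of the $y_i$ is descending, with loops converging to $\xi'$.

We claim that the attempt to build a run for this subsequence does not stop. Suppose it stops at $q$, and let $R_q$ be the convex region in the proof of Lemma 3, with $\zeta$ geodesic. By (3), $\xi'$ is a limit of corners $\ell_{qz_k}$ of $R_q$, so its lift stays in $R_q$. Then $\Lambda$ lies outside $C_q$, and since $\Lambda$ fills $Y$, so does $Y$.

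The lift of $\xi'$ crosses the axis of $\ell_p$, which is a lift of the outer boundary of $Y$. This axis is therefore in the interior of $R_q$, so $\ell_p$ stabilizes $R_q$. By Lemma 4(iii), $q$ divides $p$, a contradiction.

So the subsequence has a run. By Lemma 7, the terms $U_i$ of that run include a descending sequence of left factors of $p$ with limit $\xi'$. This proves Theorem 10. ∎

For $I$ an interval in $\{1,\ldots,n\}$, let $B_I$ be the group of braids on the strands in $I$, and let $\Delta_I^2$ be its full twist.

**Theorem 11.** *Suppose $m\ge2$ and the conjecture holds for sequences of length $m$. Let $n$ and $r$ be arbitrary, and let $\vec a\in\mathcal A^n$. Consider the $\beta\in D(\vec a)$ which are products of $r$ braids, each of them either positive or in some $B_I$ with $|I|\le m$. This set is well ordered.*

*Proof.* Suppose $\beta_0>\beta_1>\cdots$ belong to the set. We pass to subsequences freely.

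**Lemma 11.1.** *We may assume that $\beta_k=\beta_{k,1}\cdots\beta_{k,N}$ with $\beta_{k,j}\in B_{I_j}$, where $N$ and the $I_j$ do not depend on $k$. Moreover, if $|I_j|>m$, then $\beta_{k,j}$ is a positive word having $\Delta_{I_j}^{2M_k}$ as a scattered subword, where $M_k\to\infty$.*

*Proof.* It suffices to treat a sequence of positive words in $B_I$, by induction on $|I|$. There is nothing to do if $|I|\le m$.

Otherwise cut each word, from the left, into minimal segments containing all the generators of $B_I$, and a remainder which omits one. If the number of segments is unbounded, then along a subsequence each fixed positive word is eventually a scattered subword.

If it is bounded, each word is a product of a bounded number of single letters and words omitting a generator. A word omitting a generator is a product of two positive words on shorter intervals, and the induction hypothesis applies. ∎

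By the Remark, there is an $i$ such that the compositions $w_k$ of the first $i$ entries of $\vec a^{\,\beta_k}$ may be assumed to descend. We have $\ell_{w_k}=\gamma(g_k)$, where $\gamma$ is a fixed braid and $g_k=\beta_k(t_1\cdots t_i)$.

Apply Lemma 9 and then the homeomorphism $\gamma^{-1}$. It follows that the $g_k$ converge to a ray $\xi$ which accumulates on a minimal lamination $\Lambda$ without closed leaves. By the hypothesis on $m$, the outer boundary of the subsurface $Y$ filled by $\Lambda$ encloses more than $m$ holes.

Work in the standard disc with $n+1$ holes. Let $Z_I$ be the round subdisc containing the holes in $I$. Let $\mu$ consist of the loops $t_1,\ldots,t_{n+1}$ and $t_1\cdots t_i$, regarded as a filling system of disjoint arcs.

We use the subsurface projections of Masur and Minsky [16, §2]. For an essential subsurface $W$, let $d_W$ be the distance between projections to $W$. For an essential simple closed curve $\delta$, let $\mathrm{tw}_\delta$ be the signed relative twisting, measured in the annular cover belonging to $\delta$. Up to a bounded error, $|\mathrm{tw}_\delta|$ is the distance for the annulus about $\delta$.

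These quantities are invariant under braids and are bounded in terms of intersection numbers. The distance $d_W$ satisfies the triangle inequality, and $\mathrm{tw}_\delta$ is additive up to a bounded error. We need three further facts.

(a) *If $\beta\in B_I$ and $W$, which may be an annulus, cannot be isotoped into $Z_I$, then $d_W(\mu,\beta\mu)$ is bounded in terms of $n$.* If $\partial Z_I$ cuts $W$, both $\mu$ and $\beta\mu$ project near it, since they meet it the same bounded number of times. Otherwise $W$ is disjoint from the support of $\beta$.

(b) *If a positive word $\beta\in B_I$ has $\Delta_I^{2M}$ as a scattered subword, then $\mathrm{tw}_{\partial Z_I}(\mu,\beta\mu)\ge M-O(1)$.* Let $\tau$ be the product, in order, of the $t_j$ with $j\in I$, and let $t$ be one of them. Since $\sigma_j(g)\ge g$ always, $\beta(t)\ge\tau^Mt\tau^{-M}$. So the reduced word $\beta(t)$, which uses only letters with index in $I$, begins with $\tau^{M-1}$.

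(c) *$d_Y(\mu,\beta_k\mu)\to\infty$.* Every Hausdorff limit of the first arcs of $g_k\cap Y$ contains the minimal filling lamination $\Lambda$. Such arcs leave every bounded set, by the standard argument that the curve complex has infinite diameter [15].

Let $Z_{k,j}=\beta_{k,1}\cdots\beta_{k,j-1}(Z_{I_j})$ and $\mu_{k,j}=\beta_{k,1}\cdots\beta_{k,j}(\mu)$.

**Lemma 11.2.** *There are simple closed curves $\delta_k$ enclosing $Y$ such that $\mathrm{tw}_{\delta_k}(\mu,\beta_k\mu)\to\infty$.*

*Proof.* We may assume that the set $X$ of those $j$ for which $Y$ can be isotoped into $Z_{k,j}$ does not depend on $k$. For $j\notin X$, the distance $d_Y(\mu_{k,j-1},\mu_{k,j})$ is bounded, by (a). So $X\neq\emptyset$ by (c). Each $j\in X$ has $|I_j|>m$. Choose $j_0\in X$ with $|I_{j_0}|$ maximal, and let $\delta_k=\partial Z_{k,j_0}$.

Consider the terms $\mathrm{tw}_{\delta_k}(\mu_{k,j-1},\mu_{k,j})$ for $1\le j\le N$. If $\delta_k$ cannot be isotoped into $Z_{k,j}$, the term is bounded, by (a).

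If it can, then so can $Z_{k,j_0}$, whence $j\in X$. By maximality $\partial Z_{k,j}$ is then isotopic to $\delta_k$, and the term is at least $M_k-O(1)$, by (b). This case occurs for $j=j_0$, so the sum of the terms tends to infinity. ∎

We finish by showing that these twisting numbers are bounded. Fix a simple closed geodesic $d$ in the interior of $Y$. Since $\Lambda$ fills $Y$, the lift of $\xi$ crosses some lift $\tilde d$ of $d$. So does the lift of $g_k$, for all $k\ge k_0$, say.

The geodesic $\delta_k$ is disjoint from $d$ and separates it from $o$. So some lift $\tilde\delta_k$ separates $1$ from $\tilde d$. Since $d$ is simple, the region beyond $\tilde d$ is disjoint from its translates along $\tilde\delta_k$.

Thus, in the annular cover, the lifts of $g_k$ and $g_{k_0}$ start at the same point and end within one turn of each other. Hence $\mathrm{tw}_{\delta_k}(\beta_{k_0}\mu,\beta_k\mu)$ is bounded. Also $\mathrm{tw}_{\delta_k}(\mu,\beta_{k_0}\mu)$ is bounded, in terms of the intersection number of these two fixed systems. This contradicts Lemma 11.2, and Theorem 11 is proved. ∎

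**Corollary 12.** *For all $n$, $r$ and $\vec a\in\mathcal A^n$, the members of $D(\vec a)$ of the form*
$$\pi_0\rho_1\pi_1\cdots\rho_r\pi_r,$$
*with each $\pi_i$ positive and each $\rho_i$ a braid on at most three consecutive strands, are well ordered. In particular, so are the members of $D(\vec a)$ with at most $r$ negative syllables.*

*Proof.* By Theorem 10 and the Remark, Theorem 11 applies with $m=3$. ∎

**Remarks.** Corollaries 8 and 12 apply to sequences of embeddings from $\mathcal A_j$, since $\mathcal A_j\cong\mathcal A$. Corollary 12 also holds in the free left distributive algebra on any set of generators, because sending all the generators to $x$ can only enlarge $D(\vec a)$.

By Theorem 6 and Lemmas 4 and 7, the full conjecture is equivalent to the following statement about division forms. Suppose $q_{i+1}=q_iv_{i+1}$ and $v_{i+2}\le q_i$ for all $i$, and the $q_i$ are bounded. Then $v_{i+2}=q_i$ for all large $i$.

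By Lemma 9 and Theorem 10, a counterexample would have to follow a minimal lamination without closed leaves surrounding at least four holes. The step of Theorem 10 for which we have no substitute in that case is Lemma 10.1.
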